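\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KK}{\mathbb K}

\title{Computing the Strongly Detected Boundary Slopes\\ of Montesinos Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which finite boundary slopes of a Montesinos knot, with any number of tangles, are strongly detected by the $\mathrm{SL}_2\mathbb C$ character variety. The answer is a closed formula in the edgepaths of Hatcher and Oertel. It implies that only even integers can fail to be detected. As an example, we find a pretzel knot with a strict boundary slope that survives every reordering of the tangles and is not strongly detected.
\end{abstract}

\section{Introduction}

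The work of Hatcher and Thurston \cite{HT}, Floyd and Hatcher \cite{FH}, and Hatcher and Oertel \cite{HO} expresses the essential surfaces in 2-bridge and Montesinos complements by paths in the Farey diagram. Culler and Shalen \cite{CS} produce essential surfaces in a very different way, from ideal points of the $\mathrm{SL}_2\mathbb C$ character variety. A slope is {\it strongly detected} if, at some ideal point, its trace is bounded while that of another peripheral element is not. These are the slopes of the sides of the Newton polygon of the $A$-polynomial \cite{CCGLS}. Hoste and Shanahan \cite{HS} computed the boundary slopes of 2-bridge links in order to compare the two constructions.

For 2-bridge knots the comparison was made by Ohtsuki \cite{O}, who counted the ideal points belonging to each path and found that every strict slope is detected. For Montesinos knots the situation is more delicate. Mattman \cite{M} computed the Culler--Shalen norms of the $(-2,3,n)$ pretzel knots. On the other hand, the first hyperbolic knots with undetected strict slopes, due to Chesebro and Tillmann \cite{CT}, are pretzel knots with four tangles. Their method is to find a slope that disappears under mutation. Recently Curtis, Ebke and O'Connor \cite{CEO} raised the prospect of a combinatorial count of ideal points for all Montesinos knots.

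In this paper we solve the detection problem for all finite slopes of all Montesinos knots. Theorem~\ref{thm:main} reads the detected slopes directly from the edgepaths, with no test for incompressibility. It shows that every finite boundary slope which is not an even integer is strongly detected. It also shows that mutation is not the only obstruction, and that for suitable long alternating pretzel knots about a quarter of the boundary slopes are undetected. We do not treat links or the meridional slope, and we do not settle the question in \cite{CT} about arbitrary small knots.

We describe representations by Markoff maps \cite{B,TWZ}, much as Chesebro \cite{C} does for 2-bridge knots. The polygon representations of Section~\ref{sec:gluing} are of the kind found by Paoluzzi and Porti \cite{PP}. The division into cases in that section is close to that of Chen \cite{Ch}, who controls the exceptional case under a genericity assumption. Lemma~\ref{lem:derivative} lets us do without any such assumption.

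In Section~\ref{sec:HO} we recall the construction of Hatcher and Oertel, and in Section~\ref{sec:algorithm} we state the algorithm. Sections~\ref{sec:tangles} and~\ref{sec:gluing} describe the representations of a rational tangle and how they are glued. In Section~\ref{sec:longitude} we find their slopes, and in Section~\ref{sec:count} we count them. The last section contains examples.

\section{Hatcher and Oertel's Construction}
\label{sec:HO}

Let $K=K(f_1,\dots,f_n)$, $n\ge3$, be the Montesinos knot obtained by joining rational tangles of non-integral slopes $f_1,\dots,f_n$ in a ring. Since $K$ is a knot, at most one $f_i$ has even denominator, and
\begin{equation}\label{eq:det}
f_1+\dots+f_n\ne0,
\end{equation}
because the determinant of $K$ is odd. We follow the orientation conventions of \cite{HO}.

The Farey diagram has vertices $\mathbb Q\cup\{\infty\}$, with $p/q$ joined to $p'/q'$ when $pq'-p'q=\pm1$. We draw it in the upper half-plane. The {\it parents} of a vertex are its neighbors of smaller denominator. A non-integer has two parents, and the only parent of an integer is $\infty=1/0$. For an oriented edge put $\theta(s,s')=\operatorname{sign}(s-s')$, or $0$ if one end is $\infty$. This is the function used for slope computations in \cite{HS}.

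A {\it path} $\gamma$ for $f$ is a sequence $f=s_0,s_1,\dots,s_l=\infty$, with $s_j=p_j/q_j$, such that each $s_{j+1}$ is a parent of $s_j$ and
$$\nu_j=|p_{j-1}q_{j+1}-p_{j+1}q_{j-1}|\ge2\qquad(0<j<l).$$
We write $k$ for the integer $s_{l-1}$. The {\it height} $H_\gamma$ and the {\it twist} $\tau_\gamma$ are the continuous functions on $[0,\infty)$ which are linear between consecutive denominators and satisfy
$$H_\gamma(q_j)=p_j\ \ (j<l),\qquad H_\gamma(0)=0,\qquad \tau_\gamma(q_j)=2\sum_{i<j}\theta(s_i,s_{i+1}),$$
with $H_\gamma(w)=fw$ and $\tau_\gamma(w)=0$ for $w\ge q_0$. For $w\ge1$, the point $(1-1/w,\,H_\gamma(w)/w)$ traces the edgepath in the diagram of \cite{HO}.

A {\it system} $\Gamma=(\gamma_1,\dots,\gamma_n)$ consists of one path for each $f_i$. Put
$$F_\Gamma=\sum_i H_{\gamma_i},\qquad \tau_\Gamma=\sum_i\tau_{\gamma_i},\qquad N_\Gamma=F_\Gamma(1)=\sum_i k_i.$$
We often omit the subscript. On $[0,1]$ we have $F(w)=Nw$, and $\tau$ is a constant even integer. Between $q_{j+1}$ and $q_j$, both $\tau_\gamma'/2$ and $H_\gamma-wH_\gamma'$ equal $-\theta(s_j,s_{j+1})/(q_j-q_{j+1})$. Hence
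\begin{equation}\label{eq:area}
\tau'=2(F-wF'),
\end{equation}
so $\tau$ is constant on any interval where $F$ vanishes.

The twist $\tau_0$ of a Seifert surface is found as follows. If some $f_i$ has even denominator, there is a unique system with all $\nu_j$ even and $N$ even, and $\tau_0$ is its value of $\tau(0)$. Otherwise there is a unique system whose finite vertices all have odd denominator, and $\tau_0$ is its value of $\tau(1)+2N$.

\begin{theorem}[Hatcher and Oertel]\label{thm:HO}
Every finite boundary slope of $K$ has the form $\tau_\Gamma(w)-\tau_0$ with $F_\Gamma(w)=0$, or the form $\tau_\Gamma(1)+2N_\Gamma-\tau_0$.
\end{theorem}

Zeros with $w>1$ give the surfaces of type~I, and $w=0$ gives those of type~III. The second form gives those of type~II, in which vertical edges are added to the paths. Not all of these candidates are boundary slopes.

\section{The Algorithm}
\label{sec:algorithm}

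The {\it weight} of a path is the product that occurs in Ohtsuki's count,
$$W(\gamma)=\prod_{j=1}^{l-1}(\nu_j-1).$$
Let $n_0=1$ if $q_0,\dots,q_{l-1}$ are all odd, and $n_0=0$ otherwise. Define $n_+$ and $n_-$ by
\begin{equation}\label{eq:npm}
n_++n_0+n_-=W(\gamma),\qquad n_+-n_-=\theta(s_{l-2},s_{l-1})\,\frac{W(\gamma)}{\nu_{l-1}-1},
\end{equation}
and let $Q_\gamma(v)=n_+v+n_0+n_-v^{-1}$. For a system put $W=\prod W(\gamma_i)$ and
$$V^\pm=\sum_{S>0}S\cdot\Big(\mbox{coefficient of $v^{\pm S}$ in }\prod_iQ_{\gamma_i}(v)\Big).$$
Each system now makes the following contributions.

\begin{itemize}
\item[(A)] For each $w\ge0$ with $F(w)=0$, it contributes to the slope $\tau(w)-\tau_0$ the amount
$$W\big(|F'(w^+)|+|F'(w^-)|\big)\ \mbox{ if } w>0,\qquad W\big(|N|-1\big)\ \mbox{ if } w=0.$$
\item[(B)] It contributes to the slope $\tau(1)+2N-\tau_0$ the amount
$$2V^+\ \mbox{ if }N>0,\qquad 2V^-\ \mbox{ if }N<0,\qquad V^++V^-\ \mbox{ if }N=0.$$
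\end{itemize}

Only finitely many contributions are nonzero. Let $\mu(r)$ be the total contributed to the slope $r$ by all systems.

\begin{theorem}\label{thm:main}
The number $\mu(r)$ is a nonnegative integer. A nonzero rational number $r$ is a strongly detected boundary slope of $K$ if and only if
\begin{enumerate}
\item $\mu(r)>0$, or
\item $r=\tau_\Gamma(0)-\tau_0$ for a system $\Gamma$ with at least three paths of weight greater than one.
\end{enumerate}
\end{theorem}

The slope $0$ is always detected by the abelian representations. We will see that $\mu(r)$ counts, with multiplicity, the solutions of slope $r$ of the equation that glues the tangles together.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Every finite boundary slope of $K$ that is not an even integer is strongly detected.
\item If a system has $|N|\ge2$, then $\tau(0)-\tau_0$ is strongly detected. If it has $\pm N>0$ and $V^\pm>0$, then so is $\tau(1)+2N-\tau_0$.
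\item The set of finite strongly detected slopes is unchanged by any permutation of the tangles.
\end{enumerate}
\end{corollary}

The proofs are given in Section~\ref{sec:count}, after a series of lemmas.

\section{Rational Tangles}
\label{sec:tangles}

Let $\KK$ be the algebraically closed field of complex Puiseux series in $1/m$. Write $\deg$ for the exponent of the leading power of $m$, with $\deg0=-\infty$, and write $o(1)$ for an element of negative degree. Put
$$\kappa=m+m^{-1},\qquad D=4-\kappa^2=-(m-m^{-1})^2.$$
A representation into $\mathrm{SL}_2\KK$ of the group of a knot, tangle or punctured sphere is {\it admissible} if every meridian has trace $\kappa$. For the knot group, let $L$ be the eigenvalue of the longitude on the $m$-eigenvector of the meridian, and call $-\deg L$ the {\it slope} of the representation. The values of $L$ are the roots in $\KK$ of the $A$-polynomial. So by \cite{CCGLS} and the Newton--Puiseux theorem, {\it a finite slope is strongly detected exactly when it is the slope of an admissible representation.} Reducible representations have slope $0$.

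A {\it Markoff map} is a function $\phi$ from the Farey vertices to $\KK$ such that
\begin{equation}\label{eq:markoff}
X^2+Y^2+Z^2-XYZ=D,\qquad Z+Z'=XY,
\end{equation}
whenever $X,Y$ are the values at the ends of an edge and $Z,Z'$ are the values at the two opposite vertices. It follows that $ZZ'=X^2+Y^2-D$. The vertices fall into three classes mod 2, and we identify maps that differ by a change of sign on two of the classes.

An admissible character of the four-punctured sphere is the same thing as a Markoff map, the curve of slope $s$ having trace $2-\phi(s)^2$. Indeed, for the traces $2-X^2$, $2-Y^2$, $2-Z^2$ around a triangle, Fricke's relation becomes $(X^2+Y^2+Z^2-D)^2=(XYZ)^2$, and its other root in the third trace is $2-Z'^2$. We will also use the fact that two matrices of trace $\kappa$ with $\tr ab=2-X^2$ satisfy $\tr[a,b]-2=X^2(X^2-D)$. Thus they form a reducible pair exactly when $X^2\in\{0,D\}$.

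Fix a tangle of slope $f=p/q$. Its group is free on two meridians, and is the quotient of the sphere group by the curve of slope $f$. Its admissible characters are the Markoff maps with $\phi(f)=0$. If $s',s''$ are the parents of $f$, then $\phi(s')^2+\phi(s'')^2=D$, and $t=\phi(s')^2$ identifies the set of characters with $\KK$. Every $\phi(s)^2$ is an integer polynomial in $t$ and $D$. The two reducible characters $t=0,D$ will be called {\it abelian}. They vanish on two classes mod 2 and equal $\pm\sqrt D$ on the third. Throughout we write
$$x=\phi(\infty),\qquad y=\phi(0),\qquad z=\phi(1).$$

\begin{lemma}\label{lem:simple}
Each abelian character is a simple root of $x^2$ or of $x^2-D$, as a polynomial in $t$. All other roots of $x^2$ are multiple.
\end{lemma}

{\bf Proof:} By symmetry consider $t=0$. The coefficient of $t$ in $x^2$ is a polynomial in $D$. If we set $D=4$ and $t=4\sin^2\alpha$, then (\ref{eq:markoff}) gives $x^2=4\sin^2q\alpha$ or $4\cos^2q\alpha$. The coefficient is then $\pm q^2$, so it is not the zero polynomial. Away from $t=0,D$, the function $x$ is locally analytic in $t$, which gives the second statement. \hfill$\Box$

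\medskip
For a path $\gamma$ and a rational $w\ge0$ we define a set of characters $\Delta(\gamma,w)$. If $w\ge q$, it is given by $\deg\phi(s_1)\le w/q$. If $w=(1-e)q_j+eq_{j+1}$ with $0<e\le1$, it is given by
$$\deg\phi(s_i)\le0\quad(i\le j),\qquad \deg\phi(s_{j+1})\le1-e.$$
This set depends only on the restriction of $H_\gamma$ to $[w,\infty)$. We say that $\phi$ {\it follows} $\gamma$ if it lies in $\Delta(\gamma,w)$ for $w=\max(\deg x,0)$.

A {\it disk} in $\KK$ is a set $\{\deg(t-t_0)\le d\}$ with $d$ rational. Under a nonconstant polynomial, the preimage of a disk is a finite disjoint union of disks, each mapping onto it with a well-defined degree. No disk is a finite union of smaller ones.

\begin{lemma}\label{lem:paths}
The set $\{\deg x\le w\}$ is the disjoint union of the sets $\Delta(\gamma,w)$, one for each restriction of a height function to $[w,\infty)$. If $\deg c\le2w$, then the number of roots of $x^2-c$ in $\Delta(\gamma,w)$ is $\sum W(\gamma')$, summed over the paths with $H_{\gamma'}=H_\gamma$ on $[w,\infty)$.
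\end{lemma}

{\bf Proof:} By (\ref{eq:markoff}), if both ends of an edge have values of degree less than $1$, then both opposite values have square $D(1+o(1))$. Suppose that $\phi(s_{j-1})$ and $Y=\phi(s_j)$ have degree at most $0$. Applying $Z+Z'=XY$ repeatedly around $s_j$, we find that the neighbor $s$ lying $\nu$ triangles from $s_{j-1}$ satisfies
\begin{equation}\label{eq:cheb}
\phi(s)^2/D=U_\nu(Y)^2+o(1).
\end{equation}
Here $U_0=0$, $U_1=1$ and $U_{\nu+1}=YU_\nu-U_{\nu-1}$, so $U_\nu^2$ is monic of degree $\nu-1$ in $Y^2$. Thus $\deg\phi(s)\le1$, with equality if $\nu=1$.

Given $\phi$, start at $f$ and keep moving to a parent whose value has degree at most $0$. At each step at most one parent has degree less than $1$, and a move to that parent has $\nu\ge2$. Let the process stop at $s_j$. If $s_j=\infty$, then $\deg x\le0$. If $s_j$ is an integer, then $0<\deg x\le1$. Otherwise the parents $s',s''$ of $s_j$ have positive degrees $(d',d'')$. These are $(1-e,1)$ with $0\le e<1$, or else $j=0$ and they are $(d,d)$ with $d>1$.

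In this last situation regard fractions as vectors. Each vertex not strictly between $s'$ and $s''$ is $\pm(as'-bs'')$ with $a,b\ge0$, and induction with $Z'=XY-Z$ shows that its value has degree $ad'+bd''$. Let $(w',H)$ be $(1-e)(q_j,p_j)+e(q',p')$, where $s'=p'/q'$, or $d(q,p)$ in the second case. Then we have shown that
\begin{equation}\label{eq:degrees}
\deg\phi(a/b)=|aw'-bH|\quad\mbox{for all $a/b$ not strictly between $s'$ and $s''$.}
\end{equation}
In particular $\deg x=w'$, and $H=H_\gamma(w')$ for any path followed by $\phi$. The first statement follows.

Each $\Delta(\gamma,w)$ is a finite union of disks, so it is a union of some of the disks that make up $\{\deg x\le w\}$. It therefore contains as many roots of $x^2-c$ as of $x^2$. It remains to show that $\Delta(\gamma,0)$ contains $W(\gamma)$ roots of $x^2$.

We claim that $\phi(s_j)^2$ maps each disk of $\Delta(\gamma,q_j)$ onto $\{\deg\le0\}$, with total degree $\prod_{0<i<j}(\nu_i-1)$. This is clear for $j=1$. If it holds for $j$, then by (\ref{eq:cheb}) the function $\phi(s_{j+1})^2/D$ maps the same disks onto $\{\deg\le0\}$ with $\nu_j-1$ times the degree. Restricting to the preimage of $\{\deg\le-2\}$ gives the claim for $j+1$. The case $j=l$ finishes the proof. \hfill$\Box$

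\medskip
Let $C$ be the curve of pairs $(\phi,\lambda)$ with $\phi(f)=0$ and $x=\lambda+\lambda^{-1}$, up to sign changes, where $\lambda$ changes sign with $x$. It is a finite branched cover of the punctured line with coordinate $\xi=\lambda^2$. Define
\begin{equation}\label{eq:T}
T=\frac{z-\lambda y}{z-\lambda^{-1}y},\qquad\mbox{noting that}\quad(z-\lambda y)(z-\lambda^{-1}y)=D-x^2.
\end{equation}
Thus $T$ is finite and nonzero where $x^2\ne D$, and inverting $\lambda$ inverts $T$. For $\xi\ne1$, the values at the integers have the form $\phi(i)=A\lambda^i+B\lambda^{-i}$, and $T=-B/A$. Consequently
\begin{equation}\label{eq:shift}
\xi^{-k}T=\frac{\phi(k+1)-\lambda\phi(k)}{\phi(k+1)-\lambda^{-1}\phi(k)}=\frac{\phi(k+1)-\xi\phi(k-1)}{\xi\phi(k+1)-\phi(k-1)}.
\end{equation}

\begin{lemma}\label{lem:degT}
Let $\phi$ follow $\gamma$, and let $w=\deg\lambda\ge0$. If $w\ne1$, then $\deg T=2H_\gamma(w)$. If $w<1$, then $T=\xi^k(1+o(1))$.
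\end{lemma}

{\bf Proof:} If $w>1$, then (\ref{eq:degrees}) gives $\deg\phi(i)=|iw-H|$ for every integer $i$. Letting $i\to\pm\infty$ gives $\deg A=-H$ and $\deg B=H$. If $w<1$, then $\deg\phi(k)\le0$ and $\deg\phi(k+1)=1$, and we apply (\ref{eq:shift}). \hfill$\Box$

\medskip
Now consider a point of $C$ with $x^2=D$. By (\ref{eq:T}), either $z=\lambda^\epsilon y\ne0$ with $\epsilon=\pm1$, or $y=z=0$, in which case we put $\epsilon=0$. If $\epsilon=\pm1$, then near the point
\begin{equation}\label{eq:local}
T\sim\left(\frac{D-x^2}{(x^2-4)y^2}\right)^{\epsilon},
\end{equation}
in the sense that the ratio tends to $1$. We then set $T^*=y^{-2\epsilon}$. The case $\epsilon=0$ occurs only for odd $q$. It is an abelian character, and it follows the path with odd denominators. In this case we set $T^*=T$. Since $\xi=-m^{\pm2}$ at all these points, we may regard $T^*$ as an algebraic function of a complex variable $\lambda$.

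\begin{lemma}\label{lem:derivative}
The value $T^*$ is finite and nonzero. Every branch of it is holomorphic and nonzero at $\lambda=1$, with logarithmic derivative $2f$.
\end{lemma}

{\bf Proof:} The relation $Z+Z'=XY$ expresses $\phi(f)$ as an integer polynomial $\Phi(x,y,z)$, and
$$\Phi\big(2\cos\beta,\,2\cos\alpha,\,2\cos(\alpha+\beta)\big)=2\cos(q\alpha+p\beta).$$
At a zero of $\Phi$ of the form $(2,y_0,y_0)$ we have $\beta=0$ and $\cos q\alpha=0$, so $\sin\alpha\ne0$. Differentiating in $\alpha$ and $\beta$ gives
\begin{equation}\label{eq:partials}
\Phi_y+\Phi_z=cq,\qquad\Phi_z=cp,\qquad\mbox{where }c=\sin q\alpha/\sin\alpha\ne0.
\end{equation}

Let $\epsilon=\pm1$. Then $y$ is a root of $\Phi(\lambda+\lambda^{-1},y,\lambda^\epsilon y)$. By induction on the denominator, this polynomial in $y$ has leading term $\lambda^{\epsilon p}y^q$. So each branch of $y$ has a finite limit $y_0$ at $\lambda=1$. By (\ref{eq:partials}) and the implicit function theorem, the branch is holomorphic there, with derivative $-\epsilon fy_0$. If $y_0=0$, then $q$ is odd and $y\equiv0$ is the only solution through that point, contrary to assumption. Thus $y^{-2\epsilon}$ has logarithmic derivative $2f$.

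Let $\epsilon=0$. Then $\Phi(x,0,0)\equiv0$, and $(\Phi_y,\Phi_z)$ is nonzero at $(x,0,0)$ by (\ref{eq:partials}). Along $C$ the ratio $y:z$ therefore tends to $\Phi_z:-\Phi_y$. Hence
$$T^*=\frac{\Phi_y+\lambda\Phi_z}{\Phi_y+\lambda^{-1}\Phi_z},$$
evaluated at $(\lambda+\lambda^{-1},0,0)$. At $\lambda=1$ this has value $1$ and derivative $2p/q$. \hfill$\Box$

\section{Gluing the Tangles}
\label{sec:gluing}

The balls containing the tangles all meet along the axis $h$ of the ring, and we put the base point on $h$. Each ball is bounded by a left and a right twice-punctured disk. Their groups are generated by meridians $a,b$ and $a',b'$, with $ab=a'b'=h$ and with $aa'^{-1}$ of slope $0$. The right generators of one tangle are the left generators of the next. A representation of the knot group is a list of tangle representations that agree on these disks. We use the same letters for elements and their images.

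The axis has slope $\infty$, so $\tr h=2-x^2=-\xi-\xi^{-1}$. If $x^2\ne0,4$, we may take $h=\operatorname{diag}(-\xi,-\xi^{-1})$. The conditions $\tr a=\tr a^{-1}h=\kappa$ then determine the diagonal entries of $a$, and those of $a'$ are the same. Computing $\det a$ and $\tr aa'^{-1}$ gives
\begin{equation}\label{eq:entries}
a_{12}a_{21}=a'_{12}a'_{21}=\omega,\qquad y^2=a_{12}a'_{21}+a_{21}a'_{12}-2\omega,\qquad\omega=\frac{x^2-D}{4-x^2}.
\end{equation}

\begin{lemma}\label{lem:twist}
We may name left and right so that, whenever $x^2\ne0,D$, the pair $(a',b')$ is $(gag^{-1},gbg^{-1})$ with $g=xzI+y(h-I)$.
\end{lemma}

{\bf Proof:} The eigenvalues of $g$ are $x(z-\lambda y)$ and $x(z-\lambda^{-1}y)$, which are nonzero and have ratio $T$. By (\ref{eq:T}) we have $y^2=\omega(T+T^{-1}-2)$. For $x^2\ne4$, comparison with (\ref{eq:entries}) gives $a'_{12}/a_{12}=T^{\pm1}$. The admissible representations of the sphere with $x^2\ne0,D$ form an irreducible variety, parametrized by an irreducible pair $(a,b)$ and a conjugating unit of $\KK[h]$. So one sign holds throughout, and the resulting identity extends to $x^2=4$. Exchanging left and right, by a rotation that preserves all slopes, changes the sign. \hfill$\Box$

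\medskip
Let $\cal C$ be the normalization of the fiber product of the curves $C_1,\dots,C_n$ over the punctured $\xi$-line. On $\cal C$ define
$$\Theta=T_1T_2\cdots T_n,\qquad G=\frac{\Theta-1}{\xi-1}.$$

\begin{lemma}\label{lem:gluing}
The function $G$ is regular where $x^2\ne D$ and has no zero where $x^2=D$. The tangle characters $\phi_1,\dots,\phi_n$ come from an admissible representation of the knot group if either
\begin{itemize}
\item[(i)] they are the characters at a zero of $G$, or
\item[(ii)] they all have $x=0$, and at least three of them are not abelian.
\end{itemize}
Conversely, every irreducible admissible representation satisfies (i) or (ii).
\end{lemma}

{\bf Proof:} We consider three cases.

{\it Case 1: $x^2\ne0,D$.} The disk groups are irreducible and all conjugate. By Lemma~\ref{lem:twist}, the chain of tangles closes up exactly when $g_1\cdots g_n$ is scalar. Write this product as $A_0I+A_1h$, where $A_0$ and $A_1$ are polynomials in the $x,y_i,z_i$. Then $\Theta=(A_0-A_1\xi)/(A_0-A_1\xi^{-1})$, so
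$$G=-A_1\,\frac{1+\xi^{-1}}{A_0-A_1\xi^{-1}}.$$
The fraction is finite and nonzero, even at $\xi=1$. So the chain closes exactly when $G=0$.

{\it Case 2: $x^2=D$.} If $\sum\epsilon_i\ne0$, then $\Theta$ has a zero or a pole by (\ref{eq:local}). If $\sum\epsilon_i=0$, then $\Theta=\prod T_i^*$. But
\begin{equation}\label{eq:nocoincidence}
\textstyle\prod T_i^*\ne1,
\end{equation}
since by Lemma~\ref{lem:derivative} and (\ref{eq:det}) an analytic continuation of this product to $\lambda=1$ has logarithmic derivative $2\sum f_i\ne0$. So $G$ has no zero here.

We must show that every representation in this case is reducible. Take $h$ diagonal, so that $a_{12}a_{21}=0$ on each disk. The admissible representations of a tangle form an irreducible variety, so the relations $a'_{12}=Ta_{12}$ and $a_{21}=Ta'_{21}$ of Lemma~\ref{lem:twist} pass to the limit. With (\ref{eq:entries}) we obtain
$$\begin{array}{lll}
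\epsilon=1:& a_{21}=a'_{12}=0,& a_{12}a'_{21}=y^2\ne0,\\
\epsilon=-1:& a_{12}=a'_{21}=0,& a_{21}a'_{12}=y^2\ne0,\\
\epsilon=0:& a'_{12}=T^*a_{12},& a'_{21}=a_{21}/T^*.
\end{array}$$
If some $\epsilon_i\ne0$, then on every disk exactly one of $a_{12},a_{21}$ is nonzero. Label the disk by $a_{12}$ or $1/a_{21}$ accordingly. Crossing the $i$th tangle multiplies the label by $T_i^*$, which contradicts (\ref{eq:nocoincidence}). So all $\epsilon_i=0$, and the disk groups are all upper triangular or all lower triangular. They generate the knot group, so the representation is reducible.

{\it Case 3: $x=0$.} Here $\xi=-1$ and the disk groups are reducible. If $h$ is parabolic, they all preserve its eigenline. So an irreducible representation, of the knot or of a tangle, has $h=I$ and $b=a^{-1}$. Write the left generator of the $i$th tangle as $\frac12(\kappa I+(m-m^{-1})v_i)$, where $v_i$ is a unit vector in the space of traceless matrices with the form $\langle v,v'\rangle=\frac12\tr vv'$. The condition $\tr aa'^{-1}=2-y_i^2$ becomes
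\begin{equation}\label{eq:polygon}
\langle v_i,v_{i+1}\rangle=1-2y_i^2/D=\tfrac12(T_i+T_i^{-1}).
\end{equation}
This number is $\pm1$ exactly when $\phi_i$ is abelian.

A tangle representation with $h=I$ factors through a 2-bridge link group of determinant $q\ne0$. Its Alexander polynomial does not vanish at the transcendental $m^2$, so a reducible such representation is abelian and has $v_{i+1}=\pm v_i$. An irreducible pair is determined up to conjugacy by its traces. Thus the representations with $h=I$ are the closed polygons of unit vectors that satisfy (\ref{eq:polygon}) and have $v_{i+1}=\pm v_i$ at the abelian tangles.

If $\Theta=1$, we get such a polygon in a plane, by applying in turn the rotations with eigenvalues $T_i$. Conversely, suppose a polygon has at most two non-abelian sides. It cannot have just one, and if it has two their inner products agree up to the product of the signs at the other sides. So $\prod T_i^{\pm1}=1$ for some choice of exponents. As $(\phi_i,\lambda)$ and $(\phi_i,\lambda^{-1})$ both lie over $\xi=-1$, this gives a zero of $G$.

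Finally assume (ii). If $\langle v,v'\rangle\ne\pm1$, then $v,v'$ span a nondegenerate plane, and there is a unit vector with any prescribed inner products with them. Absorb the abelian sides as signs. We can then choose the vertices one at a time, keeping the inner product with the first vertex different from $\pm1$, and choose the last vertex so that the polygon closes. \hfill$\Box$

\section{The Longitude}
\label{sec:longitude}

For an oriented Farey edge from $s$ to $s'$, with opposite values $Z$ on its left and $Z'$ on its right, put
$$E(s,s')=\frac{mZ+m^{-1}Z'}{mZ'+m^{-1}Z}.$$
This is a relative of the edge weights in \cite{B,TWZ}. The product of its numerator and denominator is $(\phi(s)^2-D)(\phi(s')^2-D)$. If $d=\deg Z-\deg Z'$, then
\begin{equation}\label{eq:clip}
\deg E=d\ \mbox{ if }|d|<2,\qquad\deg E=2\operatorname{sign}d\ \mbox{ if }|d|>2.
\end{equation}
For a tangle of slope $f$, let $\Lambda$ be the product of the factors $m^{-2\theta(s,s')}E(s,s')$ along any sequence of Farey edges from $f$ to $\infty$. It is a rational function of $t$.

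\begin{lemma}\label{lem:longitude}
The function $\Lambda^4$ does not depend on the sequence of edges, and it is finite and nonzero where $x^2\ne D$. An admissible representation of the knot group with $x^2\ne D$ has slope
$$-\sigma\Big(c_K+\sum_i\deg\Lambda_i\Big),$$
where $c_K$ depends only on $K$ and $\sigma=\pm1$ is universal. For an abelian representation with $\xi=-m^2$ the same formula holds with $\Lambda_i/T_i$ in place of $\Lambda_i$.
\end{lemma}

{\bf Proof:} View a representation of the sphere as a flat bundle on the four-holed sphere. At a base point on each boundary circle $P$, choose eigenvectors $e_P^\pm$ for the eigenvalues $m^{\pm1}$ of the positively oriented holonomy. For an arc $\alpha$ from $P$ to $P'$, use parallel transport to define
$$c(\alpha)=\det(e_P^+,e_{P'}^+)/\det(e_P^-,e_{P'}^-).$$
If $\alpha$ has slope $s$, this is finite and nonzero when $\phi(s)^2\ne D$. Twisting $\alpha$ around a boundary circle multiplies it by a power of $m$. Let $c[s]$ be the product over the two arcs of slope $s$. We write $\doteq$ for equality up to a sign and a power of $m$ that depend only on the choice of arcs. We claim that for each Farey edge
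\begin{equation}\label{eq:edge}
c[s']^2/c[s]^2\doteq E(s,s')^{\pm4},
\end{equation}
with a universal sign.

Work in the basis $e_P^\pm$, so that the loop at $P$ is $a=\operatorname{diag}(m,m^{-1})$. If $b$ is the loop around the other end of $\alpha$, put $\eta(\alpha,P)=b_{21}/b_{12}$. Writing $b$ in terms of its eigenvectors gives $c(\alpha)^2=\eta(\alpha,P)\eta(\alpha,P')$. So the left side of (\ref{eq:edge}) is a product of four ratios of $\eta$'s, one at each $P$. Orientation-preserving homeomorphisms act transitively on pairs consisting of a boundary circle and an oriented Farey edge, so it is enough to compute one ratio.

Take standard generators $abcd=1$, with $ab$ and $ac$ of slopes $s$ and $s'$. Let $X,Y,Z$ be the values of $\phi$ for $ab,ac,bc$, and let $\delta=m-m^{-1}$. The identity $g_{11}=(\tr ag-m^{-1}\tr g)/\delta$ gives
$$b_{11}=\frac1m-\frac{X^2}{\delta},\qquad c_{11}=\frac1m-\frac{Y^2}{\delta},\qquad(bc)_{11}=1+\frac{Z^2}{m\delta}.$$
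Using (\ref{eq:markoff}), and then exchanging $m$ with $m^{-1}$, we get
$$b_{12}c_{21}=-XY(Z'+m^{-2}Z)/\delta^2,\qquad b_{21}c_{12}=-XY(Z'+m^2Z)/\delta^2.$$
This proves (\ref{eq:edge}) when $XY\ne0$. Such representations are dense, since every component of the admissible variety has dimension at least $5$, while the locus $X=0$, where $ab$ is trivial or parabolic, has dimension $4$. So (\ref{eq:edge}) holds whenever $X^2,Y^2\ne D$.

It follows that the product of $E^4$ around a counterclockwise triangle is a fixed power of $m$, up to a sign which is removed by squaring in the definition of the left side of (\ref{eq:edge}). Taking generic values of degrees $2,2,4$ on the triangle, (\ref{eq:clip}) shows that the product of the $E$'s has degree $-2$. The sum of $\theta$ around the triangle is $-1$. Hence $\Lambda^4$ is independent of the sequence of edges. Moreover $c[f]^2/c[\infty]^2\doteq\Lambda^{\mp4}$, and the left side is finite and nonzero where $x^2\ne D$.

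For a representation of the knot group, use the same eigenvectors and the same arc of slope $\infty$ on both sides of each disk. The two sides have opposite orientations, so $e^+$ and $e^-$ are exchanged and $\prod_ic_i[\infty]=1$. An arc of slope $f_i$ is parallel to a strand of $K$, so transport along it takes the eigenlines at one end to those at the other. Up to sign, $c(\alpha)$ is the ratio of the two scale factors. These arcs join up to a longitude times a power of the meridian. Therefore $\prod_ic_i[f_i]\doteq L^{\pm2}$, again with a universal sign. Taking degrees gives the slope formula.

For the last statement take $h$ diagonal and $\xi$ near $-m^2$. At $\xi=-m^2$ the matrices $a,b,a',b'$ are triangular with diagonal $(m,m^{-1})$. So near this value we can normalize their $m$-eigenvectors to have first coordinate $1$, and their $m^{-1}$-eigenvectors to have second coordinate $1$. Conjugation by diagonal matrices shows that, for the arc in a disk, $c(\alpha)^{\pm1}$ is $a_{12}^2$ times a function of $\xi$. Thus $c[\infty]\doteq T^{\pm2}$, and $c[f]^2$ is $\doteq(\Lambda T)^{\mp4}$ or $\doteq(\Lambda/T)^{\mp4}$.

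Since $q\ge2$, Lemma~\ref{lem:simple} provides a point with $\epsilon\ne0$. There $c[f]$ is finite and nonzero, and $T$ has a zero or pole. The next lemma, which uses only the first statement of this one, shows that $\Lambda/T$ is finite and nonzero there. So the second alternative holds. It extends by continuity to the abelian representation, and we conclude as before. \hfill$\Box$

\begin{lemma}\label{lem:degL}
Let $\phi$ follow $\gamma$, and let $w=\deg\lambda\ge0$. If $w\ne1$, then $\deg\Lambda=-\tau_\gamma(w)$. If $w=1$, then $\deg(\Lambda/T)=-\tau_\gamma(1)-2k$.
\end{lemma}

{\bf Proof:} If both ends of an edge have values of degree less than $1$, then both opposite values have degree $1$, so $\deg E=0$. Computing $\Lambda$ along $\gamma$ settles the case $w<1$.

If $w=1$, the same computation gives $\deg\Lambda=-\tau_\gamma(1)+\deg E(k,\infty)$. Assume first that $x^2\ne D$. Put $Z=\phi(k-1)$ and $Z'=\phi(k+1)$. By (\ref{eq:shift}),
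$$E(k,\infty)=\frac{Z'+m^2Z}{m^2Z'+Z},\qquad\xi^{-k}T=\frac{Z'-\xi Z}{\xi Z'-Z}.$$
In both fractions the product of numerator and denominator has degree $4+\deg(x^2-D)$. If $\deg Z'\ge\deg Z$, both denominators have degree $2+\deg Z'$. Otherwise both numerators have degree $2+\deg Z$. So the fractions have equal degrees, as required. The case $x^2=D$ follows by continuity.

Next let $w=(1-e)q_j+eq_{j+1}>1$ with $0<e<1$, and put $\theta=\theta(s_j,s_{j+1})$. Travel along $\gamma$ to $s_{j+1}$. This contributes $-\tau_\gamma(q_j)-2\theta$ to $\deg\Lambda$. Then move away from $f$ through successive parents until an integer is reached, and finally go to $\infty$. By (\ref{eq:degrees}), the value at $s_{j+1}$ has degree $1-e$, and the later values have degree greater than $1$. On each of the new edges, the degrees of the opposite values differ by twice the smaller degree at an end, and the larger one lies on the side away from $f$.

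By (\ref{eq:clip}), then, $\deg E$ is $(2-2e)\theta$ on the first new edge and $2\theta$ on the others. The factor $m^{-2\theta}$ occurs on all of the new edges except the last. So they contribute $(2-2e)\theta$ in all, and
$$\deg\Lambda=-\tau_\gamma(q_j)-2e\theta=-\tau_\gamma(w).$$
If $w>q$, the same route with $j=0$ gives $\deg\Lambda=0$, since $E=-1$ on the first edge and $\deg E=2\theta$ on all the others.

Finally let $w=q_j>1$, and consider the disk of $\Delta(\gamma,q_j)$ that contains $\phi$. Its points with $\deg x<q_j$ form a nonempty finite union of residue classes, and these contain all zeros and poles of $\Lambda$ in the disk. On the rest of the disk, $\deg\Lambda$ is therefore constant and equal to its limit as $t$ approaches the boundary of one of these classes from inside. This limit is $-\tau_\gamma(q_j)$. \hfill$\Box$

\medskip
We can now identify $c_K$ by using the abelian representation, which has slope $0$. If some $f_i$ has even denominator, this representation has $x=0$. Each $\phi_i$ follows a path whose vertices lie in two classes mod 2, so all $\nu_j$ are even. By (\ref{eq:polygon}) and Lemma~\ref{lem:degT} we have $1=\prod T_i=(-1)^N$, so $N$ is even. If instead all denominators are odd, then $K$ crosses each disk twice in the same direction. In that case $x^2=D$ and each $\phi_i$ follows the path with odd denominators. In both cases Lemmas~\ref{lem:longitude} and~\ref{lem:degL} give $c_K=\tau_0$.

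Consequently, if the characters of a representation from Lemma~\ref{lem:gluing} follow $\Gamma$, and $w=|\deg\lambda|$, then its slope is
\begin{equation}\label{eq:slope}
\sigma\big(\tau_\Gamma(w)-\tau_0\big)\ \mbox{ if }w\ne1,\qquad\sigma\big(\tau_\Gamma(1)+2N_\Gamma-\tau_0\big)\ \mbox{ if }w=1.
\end{equation}
For $w=1$ we have used $\Theta=1$.

\section{Counting the Solutions}
\label{sec:count}

Take a line $\{\Gamma\}\times\mathbb R$ for each system, and identify $(\Gamma,u)$ with $(\Gamma',u)$ when corresponding paths have the same height functions on $[|u|,\infty)$. The result is a graph $\cal T$. A point of $\cal C$ has {\it position} $(\Gamma,u)$ if $u=\deg\lambda$ and each $\phi_i$ follows $\gamma_i$. By Lemma~\ref{lem:paths}, the number of sheets of $\cal C$ over an edge of $\cal T$ is the sum of the weights of the lines containing that edge. Extend each $F_\Gamma$ to an odd function. By Lemma~\ref{lem:degT},
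\begin{equation}\label{eq:degTheta}
\deg\Theta=2F_\Gamma(u)\qquad(u\ne\pm1).
\end{equation}
By (\ref{eq:det}), $\Theta$ is therefore nonconstant on every component of $\cal C$, and the zero set of $F$ in $\cal T$ is compact.

We use the non-archimedean argument principle, or slope formula \cite{BPR}, in the following form. Let $R$ be a rational function on $\cal C$, not identically zero on any component. Let $\cal Z$ be a compact subgraph of $\cal T$, possibly with isolated points, and call the edge germs leaving $\cal Z$ its {\it exits}. Suppose $\deg R$ is a linear function of position along each exit. Then {\it the number of zeros minus poles of $R$ over $\cal Z$ is the sum, over the exits, of the number of sheets times the outward rate of change of $\deg R$ per unit of $\deg\xi=2u$.}

To see this form, fix a position $(\Gamma,u)$ and a small $\varepsilon>0$. By Lemma~\ref{lem:paths}, the points with $|\deg\lambda-u|\le\varepsilon$ and $\phi_i\in\Delta(\gamma_i,|u|+\varepsilon)$ form a finite analytic cover of an annulus. The number of zeros minus poles at $(\Gamma,u)$ is the change of slope, across the middle circle, of the degree of the norm of $R$. On each side of that circle the cover splits according to the edges of $\cal T$, and the norm factors accordingly. When we sum over $\cal Z$, the terms from interior edges cancel. The same principle holds for a single tangle.

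\begin{lemma}\label{lem:poles}
At the position $(\Gamma,1)$ the function $\Theta$ has $V^+$ zeros and $V^-$ poles. At $(\Gamma,-1)$ these numbers are reversed. It has no other zeros or poles on $\cal C$.
\end{lemma}

{\bf Proof:} Zeros and poles occur only at $\xi=-m^{\pm2}$, and by symmetry we consider $\xi=-m^2$. For a single path $\gamma$, there are $W(\gamma)$ roots of $x^2-D$ that follow $\gamma$. By Lemma~\ref{lem:simple}, exactly $n_0$ of them have $\epsilon=0$. By (\ref{eq:local}) and the argument principle applied to $T$, the sum of the $\epsilon$'s, with multiplicity, is
$$W(\gamma)\big(H_\gamma'(1^+)-H_\gamma'(1^-)\big)=\theta(s_{l-2},s_{l-1})\,W(\gamma)/(\nu_{l-1}-1).$$
By (\ref{eq:npm}), then, $n_\pm$ of the roots have $\epsilon=\pm1$. So the coefficient of $v^S$ in $\prod Q_{\gamma_i}$ is the number of sheets of $\cal C$ at $(\Gamma,1)$ through points over $\xi=-m^2$ with $\sum\epsilon_i=S$. At such a point $\Theta$ is a unit times $(\xi+m^2)^S$. \hfill$\Box$

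\medskip
{\bf Proof of Theorem~\ref{thm:main}:} We show that $G$ has $\mu(r)$ zeros of slope $\sigma r$. By (\ref{eq:degTheta}), every zero of $\Theta-1$ has a position with $F=0$ or with $u=\pm1$.

First consider $(\Gamma,1)$ with $N\ne0$. If $N>0$, then $\Theta-1$ and $\Theta$ have the same degree along the exits and the same poles, so $\Theta-1$ has $V^+$ zeros. If $N<0$, then $\Theta-1$ has degree $0$ along the exits, so it has as many zeros as poles, namely $V^-$. Inverting $\lambda$ gives equally many zeros at $(\Gamma,-1)$. By (\ref{eq:slope}) this accounts for contribution (B) when $N\ne0$.

The remaining zeros of slope $\sigma r$ are those lying over
$${\cal Z}_r=\{(\Gamma,u):F_\Gamma(u)=0,\ \tau_\Gamma(|u|)-\tau_0=r\}.$$
By (\ref{eq:area}) this is a union of components of the zero set of $F$. So $F\ne0$ along every exit, and there $\deg(\Theta-1)=\max(2F,0)$. The reflection $u\mapsto-u$ pairs the exits, and $F$ is positive on exactly one exit of each pair. The sum over the exits is therefore the sum, over all systems $\Gamma$ and all $w\ge0$ with $(\Gamma,w)\in{\cal Z}_r$, of
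$$W\big(|F'(w^+)|+|F'(w^-)|\big)\ \mbox{ if }w>0,\qquad W|N|\ \mbox{ if }w=0.$$
To obtain the number of zeros of $\Theta-1$ we add the number of poles. By Lemma~\ref{lem:poles} this is $V^++V^-$ for each system with $(\Gamma,1)\in{\cal Z}_r$, which is contribution (B) when $N=0$. To pass to $G$ we subtract the zeros of $\xi-1$, of which there are $W$ at each position $(\Gamma,0)$. This completes contribution (A). So $G$ has exactly $\mu(r)$ zeros of slope $\sigma r$.

It remains to consider alternative (ii) of Lemma~\ref{lem:gluing}. There are $W(\gamma)$ roots of $x^2$ that follow $\gamma$. The two abelian characters follow different paths, since they vanish at different parents of $f$. By Lemma~\ref{lem:simple}, then, some non-abelian root follows $\gamma$ exactly when $W(\gamma)>1$. By (\ref{eq:slope}), the slopes given by (ii) are $\sigma$ times those in the second alternative of the theorem.

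This proves the theorem up to the universal sign $\sigma$. For $K(-\frac12,\frac13,\frac17)$, Table~\ref{table:237} gives $\mu(20)>0$, while the boundary slopes of this knot are $0$, $16$, $37/2$ and $20$ by \cite{HO}. Hence $\sigma=1$. \hfill$\Box$

\medskip
{\bf Proof of Corollary~\ref{cor:main}:} The count just given applies separately to each pair $(\Gamma,\pm1)$ with $N\ne0$, and to each component of ${\cal Z}_r$ together with its reflection. A positive count for any one of these produces a zero of $G$. This proves the second statement.

If $r$ is a boundary slope that is not an even integer, then ${\cal Z}_r$ is nonempty by Theorem~\ref{thm:HO}, and it lies in $|u|>1$. Being compact, it has an exit. All contributions to $r$ are nonnegative, so $\mu(r)>0$. The third statement holds because the criterion is symmetric in the tangles. \hfill$\Box$

\section{Examples}
\label{sec:examples}

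The tangle $1/q$ has two paths. The {\it direct} path $d$ is $\frac1q,0,\infty$, and the {\it straight} path $s$ is $\frac1q,\frac1{q-1},\dots,1,\infty$. For $1\le w\le q$ their data are
$$\begin{array}{llll}
d:& H=\dfrac{w-1}{q-1},&\tau=\dfrac{2(q-w)}{q-1},&W=q-1,\\[2ex]
s:& H=1,&\tau=-2(q-w),&W=1.
\end{array}$$
The straight path has $Q=v^{-1}$. The direct path has $n_+=\lfloor q/2\rfloor$ and $n_-=n_+-1$. For the tangle $-1/q$ we negate $H$ and $\tau$ and invert $v$.

\medskip
{\bf The $(-2,3,7)$ pretzel knot.} Here $\tau_0=-18$, and the nonzero contributions are listed in Table~\ref{table:237}. We find $\mu(16)=2$, $\mu(37/2)=8$ and $\mu(20)=2$, while $\mu(0)=1$ counts the abelian representation. The candidates $10$ and $18$ cancel. As a check, $\sum_{r\ne0}\mu(r)|p-rq|$ is the known Culler--Shalen norm of the slope $p/q$; see \cite{M}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
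\caption{Contributions for $K(-\frac12,\frac13,\frac17)$. A sum of three terms lists (A) at $w=0$, then (A) at $w=1$, then (B).}
\label{table:237}
\begin{center}
\begin{tabular}{|c|r|r|l|l|}
\hline
$\Gamma$&$W$&$N$&from $w\le1$&from $w>1$\\
\hline\hline
$ddd$&12&0&$-12+4+10$ to slope $20$&\\
$sdd$&12&$-1$&&\\
$dsd$&6&1&&$4$ to slope $37/2$, at $w=5/2$\\
$ssd$&6&0&$-6+1+5$ to slope $18$&$4$ to slope $37/2$, at $w=5/2$\\
$dds$&2&1&&$2/3$ to slope $16$, at $w=6$\\
$sds$&2&0&$-2+1+1$ to slope $10$&$2/3$ to slope $16$, at $w=6$\\
$dss$&1&2&$1$ to slope $0$&$1/3$ to slope $16$, at $w=6$\\
$sss$&1&1&&$1/3$ to slope $16$, at $w=6$\\
\hline
\end{tabular}
\end{center}
\end{table}

{\bf Alternating pretzel knots.} Let $K=K(1/q_1,\dots,1/q_n)$ with $n\ge4$ and all $q_i\ge4$. A system is determined by the set $I$ of its straight paths. It has $N=|I|$, and $F>0$ for $w>1$. Also $V^+>0$ exactly when $|I|<n/2$. So the nonzero finite strongly detected slopes are the nonzero numbers among
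$$2n-\tau_0-2\sum_{i\in I}q_i\quad(\mbox{all }I),\qquad 2n-\tau_0-2\sum_{i\in I}(q_i-1)\quad(|I|<n/2).$$
By \cite[Proposition 2.9]{HO}, the second expression is a boundary slope for every $I$ that omits two cyclically adjacent indices, and this excludes only $o(2^n)$ subsets. If the $q_i$ grow quickly enough, the two expressions take distinct values on all nonempty subsets. For such knots, the proportion of boundary slopes that are not strongly detected tends to $1/4$ as $n\to\infty$.

\medskip
{\bf A slope that mutation does not explain.} Our last example is out of reach of the method of \cite{CT}.

\begin{theorem}
For every ordering of its four tangles, the pretzel knot $K(-\frac13,\frac14,\frac15,-\frac15)$ has $-2$ as a strict boundary slope, and this slope is not strongly detected.
\end{theorem}

{\bf Proof:} The system $ssss$ gives $\tau_0=-2$, so we look for twist $-4$. For the first two tangles, the choices $dd,ss,sd,ds$ give
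$$\tau(1)=0,\,-2,\,6,\,-8,\qquad\tau(1)+2N=0,\,-2,\,4,\,-6.$$
For the last two they give
$$\tau(1)=0,\,0,\,-10,\,10,\qquad\tau(1)+2N=0,\,0,\,-8,\,8.$$
In either form the total is $-4$ only for $\Gamma=sdsd$.

Now let $w>1$. In the same order, the heights of the first pair add up to $(1-w)/6$, $0$, $(w-4)/3$, $(3-w)/2$ on $[1,3]$. They add up to $-1/3$ or $1-w/3$ on $[3,4]$, and to $-w/12$ beyond. The heights of the second pair add up to $0$ or $\pm(5-w)/4$ on $[1,5]$, and to $0$ beyond. So the zeros of $F$ with $w>1$ lie in $(1,3]$, at $11/3$, or at $27/7$. The twists there are $-2$, $-28/9$ and $-22/7$.

Only $\Gamma$ remains. It has $N=0$, $W=12$, $F'(1^+)=1/12$ and
$$\prod Q_{\gamma_i}=(2v+v^{-1})(v+1+2v^{-1})=2v^2+2v+5+v^{-1}+2v^{-2}.$$
Hence $\mu(-2)=-12+1+(6+5)=0$. Just two of its paths have weight greater than one. By Theorem~\ref{thm:main}, the slope $-2$ is not strongly detected for any ordering.

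Since $N=0$, the paths of $\Gamma$, stopped at the integers, define a candidate surface of slope $-2$. The $r$-value of an edge, in the sense of \cite{HO}, is the difference of its denominators, and for the four final edges these are $1,3,1,4$. By \cite[Corollary 2.4]{HO}, a candidate surface is incompressible unless its cycle of final $r$-values has the form $(0,r_2,\dots,r_n)$, $(1,\dots,1,r_n)$ or $(1,\dots,1,2,r_n)$. No ordering of $1,3,1,4$ has such a form. So $-2$ is a boundary slope for every ordering, and it is strict because it is nonzero. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, On the structure of non-archimedean analytic curves, {\it Contemp. Math.} 605 (2013), 93--121.

\bibitem{B} B. H. Bowditch, Markoff triples and quasifuchsian groups, {\it Proc. London Math. Soc.} 77 (1998), 697--736.

\bibitem{Ch} H. Chen, The $\mathrm{SL}(2,\mathbb C)$-character variety of a Montesinos knot, preprint.

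\bibitem{C} E. Chesebro, Farey recursion and the character varieties for 2-bridge knots, arXiv:1902.01968.

\bibitem{CT} E. Chesebro and S. Tillmann, Not all boundary slopes are strongly detected by the character variety, {\it Comm. Anal. Geom.} 15 (2007), 695--723.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, Plane curves associated to character varieties of 3-manifolds, {\it Invent. Math.} 118 (1994), 47--84.

\bibitem{CS} M. Culler and P. B. Shalen, Varieties of group representations and splittings of 3-manifolds, {\it Ann. of Math.} 117 (1983), 109--146.

\bibitem{CEO} C. L. Curtis, K. Ebke and K. O'Connor, Weights of essential surfaces in 2-bridge knot complements, arXiv:2605.21639.

\bibitem{FH} W. Floyd and A. Hatcher, The space of incompressible surfaces in a 2-bridge link complement, {\it Trans. Amer. Math. Soc.} 305 (1988), 575--599.

\bibitem{HO} A. Hatcher and U. Oertel, Boundary slopes for Montesinos knots, {\it Topology} 28 (1989), 453--480.

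\bibitem{HT} A. Hatcher and W. Thurston, Incompressible surfaces in 2-bridge knot complements, {\it Invent. Math.} 79 (1985), 225--246.

\bibitem{HS} J. Hoste and P. D. Shanahan, Computing boundary slopes of 2-bridge links, {\it Math. Comp.} 76 (2007), 1521--1545.

\bibitem{M} T. W. Mattman, The Culler--Shalen seminorms of the $(-2,3,n)$ pretzel knot, {\it J. Knot Theory Ramifications} 11 (2002), 1251--1289.

\bibitem{O} T. Ohtsuki, Ideal points and incompressible surfaces in two-bridge knot complements, {\it J. Math. Soc. Japan} 46 (1994), 51--87.

\bibitem{PP} L. Paoluzzi and J. Porti, Non-standard components of the character variety for a family of Montesinos knots, {\it Proc. London Math. Soc.} 107 (2013), 655--679.

\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, Generalized Markoff maps and McShane's identity, {\it Adv. Math.} 217 (2008), 761--813.

\end{thebibliography}

\end{document}
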